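# Osterwalder–Schrader reconstruction and analytic states on non-stationary spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Osterwalder–Schrader reconstruction theorem for spacetimes without symmetries. We start from a Euclidean generating functional which is diffeomorphism invariant, reflection positive across Riemannian product collars, and holomorphic near the Riemannian metrics. From it we construct a local Wightman field on analytic globally hyperbolic spacetimes with compact Cauchy surfaces, together with a dense space of analytic states. The Reeh–Schlieder and timelike tube theorems follow. No field equation is used, and the result applies to the massive sine-Gordon model. The main tool is a multiple reflection bound which does not require time translations.

## 1. Introduction & summary

### 1.1. Wick rotation without a Killing field

The Osterwalder–Schrader theorem [OS] turns a reflection positive Euclidean theory into a Wightman theory on Minkowski space. It is the main route to interacting models. Its proof builds a Hamiltonian from Euclidean time translations. For this reason its extensions to curved spacetimes require a symmetry, as in the static [JR] and de Sitter [BJM] cases.

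Gérard and Wrochna [GW] showed that the Klein–Gordon field needs no symmetry. By Wick rotating the Gaussian time near an analytic Cauchy surface, they obtained analytic Hadamard states (see also [W]). They return to real time by solving a linear Cauchy problem, so the method is confined to free fields. For general fields, analytic states are known to yield the Reeh–Schlieder property [SVW] and the timelike tube theorem [SW1], but their existence is a hypothesis in those results.

We show that Wick rotation near a Cauchy surface works for general, possibly interacting, theories. It produces both the Lorentzian field and its analytic states.

Let $X$ be a compact manifold with boundary, of dimension $d\ge2$, and let $Y$ be its double. Fix a collar $]-1,1[_s\times\partial X\subset Y$ in which $X$ is the side $s\geq0$ and the reflection $\vartheta$ of $Y$ is $s\mapsto -s$. Given $\theta>0$, a *background* is a pair $b=(\gamma,J)$, where $J$ is a smooth complex density and $\gamma$ is a smooth complex symmetric $2$-tensor with
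$$|\operatorname{Im}\gamma(v,v)|<\theta\operatorname{Re}\gamma(v,v)\quad\text{for all real }v\neq0.\tag{1.1}$$
Backgrounds form a convex set. A real background is a Riemannian metric with a real source. For backgrounds $b,b'$ on $X$, we write $\bar b\cup b'$ for the pair equal to $b'$ on $X$ and to $\vartheta^*\bar b$ on $\vartheta X$.

**Definition 1.1.** A *Euclidean theory* on $Y$ is a function $Z$ of the real backgrounds, with $Z(\gamma,0)>0$, which satisfies the following conditions.

- **(E1) Covariance.** $Z$ is invariant under diffeomorphisms isotopic to the identity.
- **(E2) Reflection positivity.** For each Riemannian metric $h$ on $\partial X$, the kernel $Z(\bar b\cup b')$ is positive semidefinite on the real backgrounds on $X$ which equal $(ds^2+h,0)$ near $\partial X$.
- **(E3) Analyticity.** For some $\theta>0$ and $k\in\mathbb N$, $Z$ extends to a function of all backgrounds which is holomorphic on complex lines and locally bounded for the $C^k$ norm.

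One should think of $Z(\gamma,J)=\int e^{-S_\gamma(\varphi)+\varphi(J)}D\varphi$. The *Schwinger functions* are the distributions $G^n_b=D_J^nZ(b)$ on $Y^n$. Since $\theta$ may be arbitrarily small, nothing is assumed at or near Lorentzian signature.

Near a spacelike Cauchy surface $S$, a Lorentzian metric reads $-dt^2+h_t$. Roughly, a *cap over $S$ of positive depth* is a background on $X$ equal to $(ds^2+h_{is},0)$ near one boundary component (see Subsect. 3.2). Analytic vectors are defined in Subsect. 2.1.

**Theorem 1.2.** *Let $Z$ be a Euclidean theory on $Y$. Let $(M,g)$ be a connected, analytic, globally hyperbolic spacetime whose Cauchy surfaces are diffeomorphic to a component $\Sigma$ of $\partial X$. Then there are a Hilbert space $\mathcal H\neq0$, dense subspaces $\mathcal H^\omega\subset\mathcal H^\infty$, and a Hermitian operator-valued distribution $\phi$ on $M$ preserving $\mathcal H^\infty$, such that:*

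1. *$[\phi(F_1),\phi(F_2)]=0$ if the supports of $F_1,F_2$ are causally disjoint.*
2. *Every vector of $\mathcal H^\omega$ is analytic.*
3. *For every spacelike Cauchy surface $S$, the caps $b$ over $S$ of positive depth define a total family of vectors $\Omega(b)\in\mathcal H^\omega$, with $\langle\Omega(b'),\Omega(b)\rangle=Z(\bar b'\cup b)$. Near $S^n$, the Wightman function*
$$\langle\Omega(b'),\phi(x_1)\cdots\phi(x_n)\Omega(b)\rangle$$
*is the boundary value of an analytic continuation of $G^n_{\bar b'\cup b}$ in the time variables.*

Every closed $\Sigma$ occurs, for instance with $X=[0,1]\times\Sigma$. Thus a theory defined on all closed $d$-manifolds gives a field on every spatially compact, analytic, globally hyperbolic spacetime of dimension $d$.

**Corollary 1.3.** *Every vector of $\mathcal H^\omega$ has the Reeh–Schlieder property, and $\phi$ satisfies the timelike tube theorem, both in the sense of Prop. 2.2.*

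**Corollary 1.4.** *These conclusions hold for the massive sine-Gordon model, with $\beta^2<4\pi$ and any real coupling, on every connected two-dimensional analytic globally hyperbolic spacetime with compact Cauchy surfaces.*

### 1.2. Outline of proof

Conditions (E1) and (E3) allow small deformations of a Wick rotated collar inside the complexification of $M$. We use them to carry positivity from product collars to the complex collars $ds^2+h_{is}$, and to identify the Hilbert spaces of different Cauchy surfaces.

There is no Hamiltonian. Instead, we regard a unit vector as having energy at most $n$ if it is a combination of caps whose coefficients have total size $e^n$. The central estimate says that for such vectors
$$\|\phi(t+is)\Psi\|\le Cs^{-\nu}e^{Csn}.$$
In a static theory this follows by iterating the Schwarz inequality and translating the insertions in imaginary time after each step. Here the translation changes the correlation function. It does so holomorphically, however, and we control the change by harmonic measure in a thin rectangle. The resulting errors are summable.

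A second use of harmonic measure shows that $\phi(t+is)$ raises the energy by at most a fixed factor, up to exponentially small tails. This gives the real-time field, an invariant domain, and the analytic continuation of products of fields. Locality and the exact light cone come from the freedom to change the Cauchy surface.

### 1.3. Discussion and outlook

Apart from [GW], the closest work is that of Kontsevich and Segal [KS]. The use of complex metrics and contour deformation, and the resulting unitary evolution on analytic spacetimes, are their ideas. Lemma 3.1 and Subsect. 3.3 adapt them to our setting. Their axioms include gluing, positivity for complex collars, and holomorphy on a large domain whose boundary contains the Lorentzian metrics, and they allow correlation functions to be hyperfunctions. We assume positivity only for Riemannian product collars and holomorphy only near Riemannian metrics. The continuation to real time, its distributional bounds and the spectrum condition are conclusions. The fixed order $k$ in (E3) plays the role of the linear growth condition of [OS].

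The expectation that Euclidean path integrals prepare analytic states is discussed in [SW2]. A reconstruction within Euclidean signature is given in [MW]. The static model for Prop. 4.4 is the method of multiple reflections [GJ], and the energy scale uses Peetre's functionals from real interpolation [BL].

For free fields, [GW] also covers non-compact Cauchy surfaces and proves purity. We address neither question, nor the essential self-adjointness of $\phi(F)$. Verifying (E3) for $\phi^4_3$ would be a natural next step.

### 1.4. Plan of the paper

Sect. 2 recalls analytic states and their consequences. The Hilbert space is constructed in Sect. 3, and the energy bounds are proved in Sect. 4. Sect. 5 completes the proof of Thm. 1.2. Sect. 6 treats the free and sine-Gordon fields. The appendix contains a lemma on positive kernels.

### 1.5. Notation

- Scalar products are antilinear in the first argument. Fields are tested against densities.
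- Balls of backgrounds and holomorphy in the background refer to the $C^k$ norm.
- Positive constants $C,c$ may change from line to line.
- We often use that the logarithm of a continuous norm of a vector-valued holomorphic function is subharmonic. The two-constants and three-circles theorems therefore apply to it.

## 2. Wightman fields and analytic states

### 2.1. Analytic vectors

Let $\mathcal H^\infty$ be a Fréchet space, densely and continuously embedded in a Hilbert space $\mathcal H$. A *Hermitian operator-valued distribution* is a bilinear map $(F,\Psi)\mapsto\phi(F)\Psi\in\mathcal H^\infty$, continuous when $F$ has support in a fixed compact set, with $\phi(F)$ symmetric for real $F$.

For an $\mathcal H$-valued distribution $u$ we use the FBI description of the analytic wave front set [SVW, SW1]. In analytic coordinates, $(x^0,\xi^0)\notin\mathrm{WF}_a(u)$ if
$$\|u(\chi E_\mu)\|\le Ce^{-c\mu},\qquad E_\mu(x)=e^{-i\mu\xi\cdot x-\mu(x-x')^2},\quad\mu\geq1,\tag{2.1}$$
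uniformly for $(x',\xi)$ near $(x^0,\xi^0)$. Here $\chi$ is a cutoff equal to $1$ near $x^0$. Let $\overline V{}^*_+$ be the cone of covectors which are nonnegative on future directed vectors.

**Definition 2.1.** A vector $\Psi\in\mathcal H^\infty$ is *analytic* if, for every $n$ and every
$$(x_1,\xi_1,\dots,x_n,\xi_n)\in\mathrm{WF}_a\big(\phi(\cdot)\cdots\phi(\cdot)\Psi\big),$$
the last nonzero $\xi_j$ belongs to $\overline V{}^*_+$.

This is the wave front set form of the notion of [SW1]. It is weaker than the condition in terms of graphs used in [SVW], which we do not claim.

### 2.2. The Reeh–Schlieder and timelike tube properties

For $O\subset M$ open, let $\mathcal P(O)$ be the unital algebra generated by the $\phi(F)$ with $\operatorname{supp}F\subset O$. Let $\mathcal R(O)$ be the commutant of the set of bounded operators $T$ such that
$$\langle\phi(\bar F)\Psi',T\Psi\rangle-\langle T^*\Psi',\phi(F)\Psi\rangle=0\tag{2.2}$$
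for all these $F$ and all $\Psi,\Psi'\in\mathcal H^\infty$.

Call an open set *saturated* if, whenever it contains one side of a timelike hypersurface near a point $x$ of that hypersurface, it contains $x$. The *timelike envelope* $\mathcal E(O)$ is the interior of the intersection of all saturated open sets containing $O$.

The following is due to [SVW, SW1]. We include the short proof.

**Proposition 2.2.** *If $\Psi$ is analytic and $O\neq\emptyset$, then $\mathcal P(O)\Psi$ is dense in $\mathcal P(M)\Psi$. If analytic vectors are dense in $\mathcal H^\infty$, then $\mathcal R(O)=\mathcal R(\mathcal E(O))$.*

**Proof.** We use [H, Thm. 8.5.6]: if a distribution $w$ vanishes on one side of a smooth hypersurface through $x\in\operatorname{supp}w$, then both conormal directions at $x$ lie in $\mathrm{WF}_a(w)$.

Let $\Phi\perp\mathcal P(O)\Psi$. The distribution $w=\langle\Phi,\phi(\cdot)\cdots\phi(\cdot)\Psi\rangle$ vanishes on $O^n$, and $\mathrm{WF}_a(w)$ contains no two opposite covectors. As $M^n$ is connected, $w=0$.

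For analytic $\Psi,\Psi'$, the left side of (2.2) is a distribution in $F$ whose analytic wave front set contains only causal covectors. The complement of its support is therefore saturated. So (2.2) extends from $O$ to $\mathcal E(O)$ for analytic vectors, and by density for all vectors in $\mathcal H^\infty$. $\square$

### 2.3. Cauchy surfaces

All Cauchy surfaces below are smooth and spacelike. A *Cauchy temporal function* is a smooth function with timelike gradient which increases from $-\infty$ to $+\infty$ along every inextendible future directed causal curve. These functions form a convex set. We use two results of [BS]:

- every Cauchy surface is the zero set of a Cauchy temporal function;
- every compact, acausal, spacelike hypersurface with boundary is contained in a Cauchy surface.

Applying the second result to small discs, we see that any two causally disjoint points lie on a common Cauchy surface. Likewise, if $\xi\in T_x^*M\setminus\overline V{}^*_+$, there is a Cauchy surface through $x$ whose future normal $\mathbf n$ satisfies $\xi(\mathbf n)<0$. It can be chosen analytic. Indeed, approximate a defining function in $C^1$ by an analytic one vanishing at $x$, and note that a $C^1$-small perturbation of a compact Cauchy surface is again one.

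## 3. Wick rotation on analytic spacetimes

### 3.1. Contours

By Grauert's theorem we may regard $M$ as a closed analytic submanifold of some $\mathbb R^q$. Let $M_{\mathbb C}\subset\mathbb C^q$ be a complexification to which $g$ extends. The nearest point projection extends to a holomorphic retraction $\pi$ onto $M_{\mathbb C}$, defined near $M$ and commuting with complex conjugation.

We parametrize Cauchy surfaces by embeddings $S:\Sigma\to M$. The map $e_S(z,y)=\exp_{S(y)}(z\mathbf n)$ is holomorphic in $z$ near $0$, and
$$e_S^*g=-dz^2+h_z,\qquad\overline{h_z}=h_{\bar z}.$$

**Lemma 3.1.** *Let $b_p$ be a smooth family of backgrounds on $Y$ with $\partial_pb_p=\mathcal L_Vb_p$, where $V=V(p)$ is a complex vector field. Then*
$$\partial_pZ(b_p)=0,\qquad\partial_pG^n_{b_p}=\sum_jV_{x_j}G^n_{b_p}.$$

**Proof.** Condition (E1) extends to complex $b$ by the identity theorem along $w\mapsto\operatorname{Re}b+w\operatorname{Im}b$. Hence $DZ(b)[\mathcal L_Vb]=0$ for real $V$, and by linearity for complex $V$. Differentiating this identity $n$ times in $J$ and integrating by parts gives the second formula. $\square$

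Suppose that $b=(ds^2+h_{is},0)$ on $I\times\Sigma$, with $I$ an open interval. A *contour* is a smooth map $e:I\times\Sigma\to M_{\mathbb C}$, equal to $e_S(is,y)$ outside a compact set, such that $e^*g$ satisfies (1.1). We denote by $b[e]$ the background with the collar metric replaced by $e^*g$.

Since $e^*g$ is nondegenerate, $de$ identifies the complexified tangent space with the holomorphic tangent space of $M_{\mathbb C}$. For a family of contours we can thus write $\partial_pe=de(V)$. Because $g$ is holomorphic, $\partial_pb[e]=\mathcal L_Vb[e]$, and Lemma 3.1 applies.

A contour $e=e_S(\zeta(s),y)$ is called *planar* and is denoted by $\zeta$. In this case
$$e^*g=-\zeta'(s)^2ds^2+h_{\zeta(s)},\qquad V=(\partial_p\zeta/\zeta')\,\partial_s.\tag{3.1}$$
These formulas apply to any holomorphic family $h_z$, whether or not it comes from $M$.

**Lemma 3.2.** *Near distinct points $x_1,\dots,x_n\in I\times\Sigma$, the distribution $G^n_{b[e]}$ is the pullback under $e\times\dots\times e$ of a unique holomorphic germ on $M_{\mathbb C}^n$. When the contour and the points vary smoothly, these germs are analytic continuations of one another.*

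**Proof.** Enlarge a given family $e_\sigma$ to $e_{\sigma,v}=\pi(e_\sigma+\sum_j\chi_jv_j)$, where the $v_j\in\mathbb C^q$ are small and the $\chi_j$ are disjoint cutoffs equal to $1$ near $x_j$. Then
$$\Theta(\sigma,v,x)=(e_{\sigma,v}(x_1),\dots,e_{\sigma,v}(x_n))$$
is a submersion into $M_{\mathbb C}^n$.

Regard $G^n$ as a distribution in $(\sigma,v,x)$. By Lemma 3.1 it is annihilated by $\partial_p-\sum_jV_{x_j}$ for each real parameter $p$ among $(\sigma,v)$. These vector fields are independent and annihilate the $nd$ holomorphic coordinates of $\Theta$. By a dimension count, they span all complex vector fields with that property. The latter include the fields tangent to the fibres of $\Theta$ and the lifts of antiholomorphic fields. So $G^n$ is locally the pullback under $\Theta$ of a solution of the Cauchy–Riemann equations. Uniqueness holds because $e$ is a maximally totally real immersion. $\square$

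Take $I=\,]-a,a[$. We write $\widehat G^n_b$ for the germ of the undeformed contour at $n$ distinct points of $S$. Varying $v$ shows that it extends to a neighborhood in $M_{\mathbb C}^n$ which is independent of $b$. For $n=1$ we get such a neighborhood of all of $S$: a nearby point $x$ is reached with $v=x-S(y)$, where $S(y)$ is its nearest point on $S$.

### 3.2. Caps and positivity

Fix a Riemannian product metric near $\partial X\setminus\Sigma$. A *cap over $S$* is a background on $X$ which agrees to infinite order with $(ds^2+h_{is},0)$ along $\Sigma$, and with the fixed product metric and zero source along $\partial X\setminus\Sigma$. For two caps, $\bar b\cup b'$ is a smooth background.

A cap has *depth $a$* if it equals $(ds^2+h_{is},0)$ on $[0,a]\times\Sigma$. We only use $a<1/4$ so small that $h_z$ is holomorphic and satisfies (1.1) for $|z|\le4a$. By convexity, caps of depth $a$ exist. Cutting off a flat remainder shows that every cap is a $C^k$ limit of caps of positive depth.

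**Lemma 3.3.** *Let $b$ be a cap of depth $\epsilon<a$. There is a family of caps $b_w$, holomorphic for $w$ near $[0,2a]$, such that $b_0=b$ and $b_w-b$ is independent of $b$. For $w\in[a,2a]$, $b_w$ is mapped to a cap of depth $a$ by a diffeomorphism which depends smoothly on $w$, is independent of $b$, and is isotopic to the identity relative to a neighborhood of $\partial X$.*

**Proof.** Let $\chi_1$ be nondecreasing, equal to $0$ near $0$ and to $1$ for $s\geq\epsilon/2$. Let $0\le\chi_2\le1$ equal $1$ on $[0,\epsilon/2]$ and $0$ near $\epsilon$. On $[0,\epsilon]\times\Sigma$, replace the metric by
$$(1+w\chi_1')^2ds^2+h_{i(s+w\chi_1\chi_2)}.$$
This satisfies (1.1) for $w\in[0,2a]$, hence also nearby. For real $w\geq a$, the coordinate $s+w\chi_1(s)$ turns $[0,\epsilon/2]$ into a Wick rotated collar of length greater than $a$. Extend this coordinate change to a diffeomorphism of $[0,1[$ which is the identity near both ends. $\square$

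**Proposition 3.4.** *The kernel $Z(\bar b\cup b')$ is positive semidefinite and nonzero on the caps over $S$. It therefore defines a Hilbert space $\mathcal H_S\neq0$ generated by vectors $\Omega_S(b)$. The map $\Omega_S$ is holomorphic, and the image of any ball of caps of depth $a$ is total.*

**Proof.** *Step 1.* Suppose the kernel is positive on caps of depth $a$. By Lemma 3.3, (E1) and Lemma A.1, it is positive on all caps of positive depth, and by continuity on all caps. The map $\Omega_S$ is locally bounded and its scalar products with a total set are holomorphic, so it is holomorphic.

A vector orthogonal to the image of a ball of caps of depth $a$ is orthogonal to that of all caps of depth $a$, by the identity theorem. It is then orthogonal to $\Omega_S(b_w)$ for $w\in[a,2a]$, hence for $w=0$. So it vanishes.

*Step 2.* The kernel is positive and nonzero for a constant family $h_z=h_0$. This follows from (E2), Lemma A.1 applied to $\operatorname{Re}b+w\operatorname{Im}b$, continuity, and $Z(\gamma,0)>0$.

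*Step 3.* We connect $h_z$ to the constant family. For small $r>0$ set
$$\tilde h_z=h_0+\kappa(z)(h_z-h_0),\qquad\kappa(z)=c_r\int_{-r}^z e^{-(-\zeta)^{-1/2}-(\zeta+r)^{-1/2}}d\zeta,$$
with $c_r$ such that $\kappa(0)=1$. For small $a$, this family is smooth and satisfies (1.1) on the rectangle $R=[-r,0]+i[-4a,4a]$. It is holomorphic near $R\setminus\{-r,0\}$ and real for real $z$. Its Taylor series is constant at $-r$, and equals that of $h_z$ at $0$. Lemma 3.3 and Step 1 apply to the collars $ds^2+\tilde h_{t+is}$ for each $t\in[-r,0]$.

Let $0\le\chi\le1$ be even, supported in $]-a,a[$ and equal to $1$ on $[-a/2,a/2]$. If $|t-t'|$ is less than a fixed constant, the planar contour $t+is+(t'-t)\chi(s)$ turns caps of depth $a$ at $t$ into caps at $t'$. The deformation stays in $R$, so by (3.1) and Lemma 3.1 it preserves the kernel.

Thus the kernel on caps of depth $a$ at either time is a restriction of the kernel at the other. By Step 1, being positive and nonzero passes from $t$ to $t'$. It holds at $-r$ by Step 2, hence at $0$. $\square$

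### 3.3. Changing the Cauchy surface

Let $b$ be a cap of depth $a$ over $S$, and let $\chi$ be as in Step 3. For $S'$ close to $S$, the contour
$$\pi\big(\chi(s)e_{S'}(is,y)+(1-\chi(s))e_S(is,y)\big)$$
turns $b$ into a cap $b^{S'}$ of depth $a/2$ over $S'$. The required closeness does not depend on $b$. By Lemma 3.1,
$$\mathcal U_{S'S}\,\Omega_S(b)=\Omega_{S'}(b^{S'})$$
defines an isometry $\mathcal H_S\to\mathcal H_{S'}$.

Any other contour which is $C^1$-close to $e_S$ and equals $e_{S'}$ near $s=0$ gives the same vector. Indeed, two such contours $e,e'$ are joined by $\pi((1-\sigma)e+\sigma e')$. This homotopy is constant near $s=0$, so it preserves scalar products with all caps over $S'$.

It follows that, for sufficiently close surfaces, $\mathcal U_{S'S}$ is independent of $a$ and $\chi$, and
$$\mathcal U_{S''S'}\,\mathcal U_{S'S}=\mathcal U_{S''S},\qquad\mathcal U_{SS}=1.\tag{3.2}$$
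In particular these maps are unitary.

Parametrize all Cauchy surfaces by projecting along a fixed timelike vector field. Given Cauchy temporal functions $\tau_0,\tau_1$, compose the maps $\mathcal U$ along a fine subdivision of the path
$$S_\sigma=\{(1-\sigma)\tau_0+\sigma\tau_1=0\},\qquad0\le\sigma\le1.\tag{3.3}$$
Applying (3.2) to a fine subdivision of a triangle of temporal functions shows that these unitaries compose consistently. If $\tau_0$ and $\tau_1$ have the same zero set, the unitary is the identity. We can therefore identify all the $\mathcal H_S$ with one space $\mathcal H$, and we write $\Omega(b)$ for $\Omega_S(b)$.

## 4. Energy bounds

### 4.1. An energy scale

A *reference ball* is a ball $B$ of caps of some depth $a$ over some $S$, such that the doubled ball $2B$ consists of caps and $\Omega$ is bounded on it. The span $\mathcal K$ of $\Omega(B)$ is dense in $\mathcal H$. For $\Phi\in\mathcal K$ put
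$$|\Phi|_B=\Big(1+\sup_B\|\Omega\|\Big)\inf\Big\{\sum|c_i|:\ \Phi=\sum c_i\Omega(b_i),\ b_i\in B\Big\}\ \geq\|\Phi\|.$$
For integers $n\geq0$ define
$$K_n(\Psi)=\inf_{\Phi\in\mathcal K}\big(\|\Psi-\Phi\|+e^{-n}|\Phi|_B\big),\qquad N_n(\Phi)=\max\big(\|\Phi\|,e^{-n}|\Phi|_B\big).$$
The $K_n$ are decreasing norms on $\mathcal H$, with $e^{-n}\|\cdot\|\le K_n\le\|\cdot\|$. One may think of $K_n(\Psi)$ as the size of the part of $\Psi$ with energy above $n$.

For $0<\alpha<1$, let $\mathcal H_\alpha$ be the Banach space with norm
$$\|\Psi\|_\alpha=\sum_ne^{\alpha n}K_n(\Psi),$$
and let $\mathcal H^\omega=\bigcup_\alpha\mathcal H_\alpha$. Let $\mathcal H^\infty$ be the Fréchet space with norms $\sum_n(1+n)^pK_n(\Psi)$, $p\in\mathbb N$. We call a set of vectors *tame* if $K_n\le Ce^{-cn}$ on it, uniformly.

**Lemma 4.1.** *The space $\mathcal K$ is dense in $\mathcal H_\alpha$ and in $\mathcal H^\infty$. Let $T:\mathcal K\to\mathcal H$ be linear, with $K_m(T\Psi)\le t_{mn}N_n(\Psi)$ for all $m,n$, where $e^{-n}t_{mn}\to0$ as $n\to\infty$. Then*
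$$K_m(T\Psi)\le8\sum_nt_{mn}K_n(\Psi).$$

**Proof.** Choose $\Phi_n\in\mathcal K$ realizing $K_n(\Psi)$ within a factor $2$, with $\Phi_0=0$. The differences $\Psi_n=\Phi_{n+1}-\Phi_n$ satisfy
$$N_n(\Psi_n)\le8K_n(\Psi),\qquad K_m(\Psi_n)\le\min(1,e^{n-m})N_n(\Psi_n).$$
Hence $\sum\Psi_n$ converges absolutely to $\Psi$ in whichever of the two spaces contains $\Psi$. If $\Psi\in\mathcal K$, then $N_n(\Psi-\Phi_n)\le3e^{-n}|\Psi|_B$, so $K_m(T(\Psi-\Phi_n))\to0$. Summing the bounds on $T\Psi_n$ gives the claim. $\square$

**Proposition 4.2.** *Every cap of positive depth has a neighborhood, among caps of that depth, whose image under $\Omega$ is tame. If $K_n,K_n'$ come from two reference balls, over any two Cauchy surfaces, then*
$$K_{Ln}\le CK'_n\tag{4.1}$$
*for some $L\in\mathbb N$. In particular $\|\cdot\|_{\alpha/L}\le C\|\cdot\|'_\alpha$, and $\mathcal H^\omega$, $\mathcal H^\infty$ and tameness do not depend on the reference ball.*

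**Proof.** Fix $B$, of depth $a$ over $S$. The three-circles theorem for the norms $K_n$, applied on complex lines, gives the following principle:

$(*)$ If $\Omega$ is bounded on a ball $2B'$ and tame near its centre, then it is tame on $B'$.

By $(*)$ and local boundedness, the caps of depth $a$ with a tame neighborhood form an open and closed set. It contains $B$, so it contains all caps of depth $a$.

Next let $b$ have depth $\epsilon<a$, and use Lemma 3.3. By compactness, the vectors $\Omega(b'_w)$ with $w\in[a,2a]$ and $b'$ near $b$ form a tame set. They are uniformly bounded for $w$ in a complex neighborhood of $[0,2a]$. The two-constants theorem gives tameness at $w=0$. This proves the first claim for caps over $S$.

Let $B'$ be a reference ball over $S$. By $(*)$, $\Omega(B')$ is tame. So for $\Phi$ in its span,
$$K_m(\Psi)\le\|\Psi-\Phi\|+Ce^{-cm}|\Phi|_{B'},$$
which gives (4.1).

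The same argument applies to a reference ball of depth $a$ over a nearby surface $S'$, because $b\mapsto b^S$ is a translation and maps it to a ball of caps over $S$. The roles of $S$ and $S'$ can be exchanged. Following the path (3.3) gives (4.1) in general, and hence the first claim for all surfaces. $\square$

### 4.2. Field insertions

Fix $S$, a cap $b_0$ of depth $a$, and $\chi$ as in Subsect. 3.3. Let $B$ be a reference ball centred at $b_0$ and let $\ell>0$. Both will be taken small. Let $f$ be a real density on $\Sigma$ with $\|f\|_{C^k}\le1$.

For $|t|\le2\ell$ put $\zeta_t(s)=is+t\chi(s)$. For $b,b'\in B$ and $s_1<\dots<s_p$ in $[-a/4,a/4]$, define
$$W_p(b',b;t+is_1,\dots,t+is_p)=\int_{\Sigma^p}G^p_{(\bar b'\cup b)[\zeta_t]}(s_1,y_1,\dots,s_p,y_p)\,f(y_1)\cdots f(y_p).$$
By Lemma 3.2, $W_p$ extends holomorphically near each of these configurations.

**Lemma 4.3.** *There are $C,\nu$, independent of $p$, such that $|W_p|\le(C\delta^{-\nu})^p$ whenever $0<\delta\le a/8$ and all $s_{j+1}-s_j\geq\delta$.*

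**Proof.** Take $B$ and $\ell$ so small that all $(\bar b'\cup b)[\zeta_t]$ lie in a ball on whose double $Z$ is bounded. Let $\chi_j$ be rescaled cutoffs, supported in $|s-s_j|<\delta/2$ and equal to $1$ for $|s-s_j|\le\delta/4$. If $c$ is small and the $u_j$ are real with $|u_j|\le r=c\delta^{k+1}$, the contour $\zeta_t+\sum u_j\chi_j$ gives a background $b_u$ which stays well inside the doubled ball.

Let $\rho$ be a radial mollifier of radius $r$ on $\mathbb R^2$. Lemma 3.2 and the mean value property in each variable give
$$W_p=\int D_J^pZ(b_u)[J_1,\dots,J_p]\,du,\qquad J_j=\rho(u_j,s-s_j)\,ds\otimes f.\tag{4.2}$$
The $J_j$ have disjoint supports and $C^k$ norms at most $Cr^{-k-2}$. Therefore $Z(b_u+\sum w_jJ_j)$ is bounded on the polydisc $|w_j|\le cr^{k+2}$, uniformly in $p$. Cauchy's inequality concludes the proof. $\square$

The contour $\zeta_t$ turns $b$ into a cap over the parallel surface $e_S(t,\cdot)$. By Subsect. 3.3, this cap represents the same vector $\Omega(b)$. Take the $p$-th derivative of $\Omega$ in $J$ at this cap, and integrate against $f$ in each space variable. The result is an $\mathcal H$-valued distribution in the heights $0<s_1<\dots<s_p$. Its Gram kernel is $W_{2p}$, which is continuous, so it is a continuous function $v_t(b;s_1,\dots,s_p)$. With $v_t(b)=\Omega(b)$ for $p=0$, we have
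$$\langle v_t(b';s'_1,\dots,s'_{p'}),v_t(b;s_1,\dots,s_p)\rangle=W_{p'+p}(b',b;t-is'_{p'},\dots,t-is'_1,t+is_1,\dots,t+is_p).\tag{4.3}$$

We set
$$\phi(t+is,f)\,\Omega(b)=v_t(b;s),\qquad s>0.$$
This is holomorphic in $z=t+is$, since it is locally bounded and its scalar products with the $\Omega(b')$ are $W_1(b',b;z)$.

It extends linearly to $\mathcal K$. Indeed, if $\sum c_i\Omega(b_i)=0$, then $\sum c_iW_1(b',b_i;z)$ vanishes for $\operatorname{Im}z<0$ by (4.3), and hence for all $z$. We extend to arbitrary complex $f$ by linearity.

### 4.3. Multiple reflections

Put $s_*=a/16$.

**Proposition 4.4.** *For $|t|\le\ell$, $0<s\le s_*$, $n\geq0$ and $\Psi\in\mathcal K$,*
$$\|\phi(t+is,f)\Psi\|\le Cs^{-\nu}e^{Csn}\|f\|_{C^k}N_n(\Psi).$$

**Proof.** We may assume that $f$ is real, $\|f\|_{C^k}\le1$, $\|\Psi\|\le1$, and $\Psi=\sum c_i\Omega(b_i)$ with $\sum|c_i|\le e^n$. Let $P\geq2$ be the largest power of two with $Ps\le a/8$. For $p=1,2,4,\dots,P$ set
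$$\Phi_p(t)=\sum_ic_i\,v_t(b_i;s,3s,\dots,(2p-1)s).$$
By (4.3) and Lemma 4.3, $\|\Phi_p(t)\|\le A^pe^n$ with $A=Cs^{-\nu}$.

Let $\ell_p=\ell(1+\sqrt{p/P})$. Let $\beta_p$ be the least nonnegative number such that
$$\|\Phi_p(t)\|\le A^pe^{\beta_p}\quad\text{for }|t|\le\ell_p.$$
Then $\beta_P\le n$. We must show that $\beta_1\le Csn$.

For $p\le P/2$, translate a cluster of $2p$ points rigidly:
$$H(z)=\sum_{i,j}\bar c_ic_j\,W_{2p}\big(b_i,b_j;\,z-i(2p-1)s,\dots,z-is,\,z+is,\dots,z+i(2p-1)s\big).$$
This function is holomorphic on the rectangle $|\operatorname{Re}z|\le\ell_{2p}$, $|\operatorname{Im}z|\le2ps$, since all heights remain in $[-a/4,a/4]$. There it is bounded by $A^{2p}e^{2n}$. Formula (4.3) gives
$$H(t)=\|\Phi_p(t)\|^2,\qquad H(t+2ips)=\langle\Psi,\Phi_{2p}(t)\rangle,\qquad H(t-2ips)=\langle\Phi_{2p}(t),\Psi\rangle.$$
So $|H|\le A^{2p}e^{\beta_{2p}}$ on both horizontal sides.

Seen from a real point with $|t|\le\ell_p$, the vertical sides have harmonic measure at most
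$$C\exp\Big(-c\,\frac{\ell_{2p}-\ell_p}{ps}\Big)\le C\exp\big(-c\sqrt{P/p}\big)\le C(p/P)^2.$$
The two-constants theorem yields $2\beta_p\le\beta_{2p}+Cn(p/P)^2$, that is,
$$\frac{\beta_p}{p}\le\frac{\beta_{2p}}{2p}+\frac{Cnp}{P^2}.$$
Summing over $p=1,2,4,\dots,P/2$ gives $\beta_1\le Cn/P\le Csn$. $\square$

### 4.4. The energy of the image

**Proposition 4.5.** *If $B$ and $\ell$ are small enough, then for $|t|\le\ell/2$, $0<s\le s_*$, $m,n\geq0$ and $\Psi\in\mathcal K$,*
$$K_m\big(\phi(t+is,f)\Psi\big)\le Cs^{-\nu}e^{s(Cn-cm)}\|f\|_{C^k}N_n(\Psi).\tag{4.4}$$

**Proof.** Let $\|f\|_{C^k}\le1$. We first treat the height $s_*$. Let $\chi_*$ be supported in $]s_*/2,3s_*/2[$ and equal to $1$ near $s_*$. For small real $w$, the contour $is+w\chi_*(s)$ turns $b\in B$ into a cap $b(w)$ of depth $s_*/2$ over $S$. For a mollifier $\rho$ of fixed small radius,
$$\phi(t+is_*,f)\Omega(b)=\int D_J\Omega(b(t+u))\big[\rho(u,s-s_*)\,ds\otimes f\big]\,du.$$
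Indeed, by Lemma 3.2 and the argument for (4.2), both sides have scalar product $W_1(b',b;t+is_*)$ with $\Omega(b')$.

By Prop. 4.2, $b_0$ has a tame neighborhood among caps of depth $s_*/2$. Tameness does not depend on $B$. We may therefore shrink $B$, $\ell$ and the radius of $\rho$ so that all the $b(t+u)$ lie well inside this neighborhood. Cauchy's formula in $J$ then gives
$$K_m\big(\phi(t+is_*,f)\Psi\big)\le Ce^{-cm}|\Psi|_B\le Ce^{n-cm}N_n(\Psi).$$

Now let $N_n(\Psi)=1$ and take $C_1$ large. Consider the subharmonic function
$$z\longmapsto\log K_m(\phi(z,f)\Psi)-C_1n\operatorname{Im}z$$
on $[-\ell,\ell]+i[s/2,s_*]$. By Prop. 4.4 it is at most $\log(Cs^{-\nu})$ everywhere. On the top side it is at most $\log(Cs^{-\nu})-cm$. The top side has harmonic measure at least $cs$ at $t+is$ when $|t|\le\ell/2$. This proves (4.4). $\square$

## 5. The Lorentzian field and its analytic states

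### 5.1. Boundary values

**Proposition 5.1.** *For each $S$ and each depth $a$, there is a Hermitian operator-valued distribution $\phi_{S,a}$ on a neighborhood of $S$, acting on $\mathcal H^\infty$, such that*
$$\langle\Omega(b'),\phi_{S,a}(x)\Omega(b)\rangle=\widehat G^1_{\bar b'\cup b}(x)\tag{5.1}$$
*for all caps $b,b'$ of depth $a$. For some $L$ and all small $s>0$, the operators $\phi(t+is,f)$ extend from $\mathcal K$ with the bound*
$$\|\phi(t+is,f)\Psi\|_{s/L}\le Cs^{-\nu-1}\|f\|_{C^k}\|\Psi\|_{Ls}.\tag{5.2}$$
*For $\Psi\in\mathcal H^\omega$ and a test density $F=F(t)\,dt$, we have in $\mathcal H^\infty$*
$$\phi_{S,a}(F)\Psi=\lim_{s\to0^+}\int\phi(t+is,F(t))\Psi\,dt.\tag{5.3}$$

**Proof.** The bound (5.2) follows from (4.4) and Lemma 4.1 by summing over $m$.

Let $\Psi\in\mathcal K$ and let $F$ be supported in $|t|<\ell/2$. For an integer $l\geq\nu$ put $F_l(t,s)=\sum_{j\le l}(is)^jF^{(j)}(t)/j!$. As in [H, Thm. 3.1.11], the limit (5.3) exists in $\mathcal H$, and for any $0<\eta\le s_*$ it equals
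$$\int\phi(t+i\eta,F_l(t,\eta))\Psi\,dt+i\int_0^\eta\!\!\int\phi(t+is,F^{(l+1)}(t))\Psi\,\frac{(is)^l}{l!}\,dt\,ds.\tag{5.4}$$
Insert (4.4), with its constants $c,C$. If $cm\le2Cn$, choose $\eta=s_*/(1+n)$, which gives the factor $(1+n)^\nu$. Otherwise choose $\eta=s_*$, which gives $(1+m)^{\nu-l}$. In both cases
$$K_m(\phi_{S,a}(F)\Psi)\le C_l\|F\|_{C^{k+l+1}}(1+n)^l(1+m)^{\nu-l}N_n(\Psi).$$
Since $l$ is arbitrary, Lemma 4.1 extends $\phi_{S,a}$ continuously to $\mathcal H^\infty$.

For $\Psi\in\mathcal H_\alpha$, (5.2) bounds each $\mathcal H^\infty$ norm of $\phi(t+is,f)\Psi$ by a power of $1/s$ times $\|f\|_{C^k}\|\Psi\|_\alpha$. Formula (5.4), with small $\eta$ and large $l$, shows that the limit exists in $\mathcal H^\infty$ and is continuous in $\Psi$. So (5.3) holds by density.

For $b,b'\in B$, (5.1) holds by construction. By (4.3), $\overline{W_1(b',b;z)}=W_1(b,b';\bar z)$ for real $f$. Hence $\phi_{S,a}$ is Hermitian on $\mathcal K$, and by density on $\mathcal H^\infty$. The identity theorem extends (5.1) to all $b'$ of depth $a$. After moving the field to the left factor, it extends (5.1) to all $b$ of depth $a$. $\square$

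### 5.2. The global field and locality

Two symmetric operators on $\mathcal H^\infty$ coincide if they have the same matrix elements on a subset which is total in $\mathcal H$. By (5.1), the germ of $\phi_{S,a}$ along $S$ is therefore independent of $a$.

Let $S'$ be close to $S$. By Lemma 3.2, the function $\widehat G^1$ of the caps $b^{S'},b'^{S'}$ agrees near $S'$ with that of $b,b'$. Hence $\phi_{S',a/2}=\phi_{S,a}$ on a neighborhood of $S'$.

If two Cauchy surfaces contain a point $x$, so do all the surfaces (3.3) joining them. The germ of $\phi_{S,a}$ at $x$ is thus the same for all $S\ni x$. Moreover, every point near $S$ lies on a nearby level set of a temporal function defining $S$. These germs therefore patch to a Hermitian operator-valued distribution $\phi$ on $M$.

**Proof of Thm. 1.2 (1).** By a partition of unity, it suffices to work near two causally disjoint points $x_1,x_2$. Choose a Cauchy surface $S$ through both. Let $f_j$ be supported near $x_j$, and let $b,b'\in B$. The function
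$$\langle\phi(\bar z_1,\bar f_1)\Omega(b'),\phi(z_2,f_2)\Omega(b)\rangle,\qquad\operatorname{Im}z_1<0<\operatorname{Im}z_2,$$
is holomorphic. For imaginary $z_1,z_2$ it equals $G^2_{\bar b'\cup b}$ integrated against $f_1\otimes f_2$. So for small $z_1,z_2$ it is given by $\widehat G^2_{\bar b'\cup b}$, which is holomorphic on a full neighborhood of $(x_1,x_2)$ independent of $b,b'$. Taking boundary values,
$$\langle\Omega(b'),\phi(F_1)\phi(F_2)\Omega(b)\rangle=\int\widehat G^2_{\bar b'\cup b}\,F_1\otimes F_2.$$
Since $G^2$ is symmetric, the opposite order gives the same result. The commutator vanishes on $\mathcal K$, hence on $\mathcal H^\infty$. $\square$

### 5.3. Proof of the analytic property

Let $\Psi\in\mathcal H^\omega$. Let $S_1,\dots,S_n$ be Cauchy surfaces, with Gaussian coordinates $(t_j,y_j)$ and operators $\phi_j(z,f)$. By Prop. 4.2, after increasing $L$, (5.2) holds for all of them in a single scale. Let
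$$\Gamma=\{s\in\mathbb R^n:\ s_1>0,\ s_{j+1}>L^2s_j\}.$$
For small $t$ and small $s\in\Gamma$, the vector
$$U(z;f)=\phi_1(z_1,f_1)\cdots\phi_n(z_n,f_n)\Psi,\qquad z=t+is,$$
is then defined and holomorphic in $z$, and
$$\|U(z;f)\|\le C\prod_js_j^{-\nu-1}\|f_j\|_{C^k}.\tag{5.5}$$

**Lemma 5.2.** *The boundary value of $U$ as $\Gamma\ni s\to0$ is $u=\phi(\cdot)\cdots\phi(\cdot)\Psi$.*

**Proof.** Put $I(s)=\int U(t+is;F_1(t_1),\dots,F_n(t_n))\,dt$. By the Cauchy–Riemann equations, each derivative of $I$ is an integral of the same form. It therefore satisfies (5.5), with exponents independent of its order.

Taylor's formula along a fixed direction in $\Gamma$ now shows that $\nabla I$ is bounded near the vertex. Since $\Gamma$ is convex, $I$ has a limit at $0$. We may compute it by letting $s_1,s_2,\dots,s_n$ tend to zero in this order. By (5.3) and the continuity of the $\phi(F_j)$ on $\mathcal H^\infty$, the limit is $\phi(F_1)\cdots\phi(F_n)\Psi$. $\square$

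**Proof of Thm. 1.2 (2).** Consider a point $(x^0,\xi^0)\in T^*M^n$ whose last nonzero covector $\xi_r^0$ is not in $\overline V{}^*_+$. By Subsect. 2.3, choose analytic Cauchy surfaces $S_j\ni x_j^0$ such that $\xi_r^0$ is negative on the future normal of $S_r$. Their Gaussian coordinates, with analytic charts on the $S_j$, are analytic.

Write $\tau_j=\xi_j(\partial_{t_j})$. Then $\tau_r^0<0$, and $\tau_j^0=0$ for $j>r$. For large $R$, the vector $\eta=(R,R^2,\dots,R^n)$ belongs to $\Gamma$ and satisfies $\tau^0\cdot\eta<0$.

Take for $\chi$ in (2.1) a product of cutoffs in the separate time and space variables. The function $E_\mu$ is entire in $t$, and
$$|E_\mu(t+i\sigma\eta,y)|\le\exp\big(\mu(\sigma\,\tau\cdot\eta+\sigma^2|\eta|^2-|t-t'|^2)\big).$$
Its $C^k$ norms in the space variables cost only powers of $\mu$. By Lemma 5.2 and (5.5), we can evaluate $u(\chi E_\mu)$ by applying (5.4) to $UE_\mu$, in the direction $\eta$ and up to a small height $\sigma_0$, with the time cutoff as test function.

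The first term is exponentially small, because $\sigma_0\tau\cdot\eta+\sigma_0^2|\eta|^2<0$. The second contains derivatives of the time cutoff, so it is supported where $|t-t'|\geq c$. Since $\sigma\tau\cdot\eta+\sigma^2|\eta|^2\le0$ for $0\le\sigma\le\sigma_0$, it is exponentially small too. Both bounds are uniform for $(x',\xi)$ near $(x^0,\xi^0)$. Hence $(x^0,\xi^0)\notin\mathrm{WF}_a(u)$. $\square$

**Proof of Thm. 1.2 (3).** The statements about the vectors $\Omega(b)$ are in Props. 3.4 and 4.2. Take all $S_j=S$. In view of Lemma 5.2, it remains to show that for small $s\in\Gamma$,
$$\phi(is_1,f_1)\cdots\phi(is_n,f_n)\Omega(b)=D_J^n\Omega(b)[\delta_{s_1}\otimes f_1,\dots,\delta_{s_n}\otimes f_n].\tag{5.6}$$

Let $n=1$, and let $b$ have any depth $\epsilon>0$. For $b'$ of depth $\epsilon$, the function $\langle\Omega(b'),\phi(z,f)\Omega(b)\rangle$ is holomorphic for small $\operatorname{Im}z>0$. By (5.3) and (5.1), its boundary value is given by $\widehat G^1_{\bar b'\cup b}$, so the function itself is. This proves (5.6) for small $s_1$, locally uniformly in $b$.

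By Prop. 4.2, $\Omega$ is locally bounded, hence holomorphic, with values in some $\mathcal H_\alpha$. We may therefore differentiate the case $n=1$ with respect to sources supported in $s>\epsilon$. Given (5.6) for $n-1$ fields, this proves it for $(s_2,\dots,s_n)$ in a small box and $s_1$ sufficiently small. After taking scalar products with caps, both sides are real analytic in $s$, the right side by Lemma 3.2. So (5.6) holds for all small $s\in\Gamma$. $\square$

Corollary 1.3 follows from Prop. 2.2, since $\mathcal K\subset\mathcal H^\omega$ is dense in $\mathcal H^\infty$.

## 6. Examples

### 6.1. The free field

Let $m>0$, and let $C_\gamma$ be the inverse of the bilinear form
$$Q_\gamma(u,v)=\int_Y\big(\gamma^{-1}(du,dv)+m^2uv\big)\,d\mathrm{vol}_\gamma.$$
In any dimension, set
$$Z_0(\gamma,J)={\det}_\zeta(-\Delta_\gamma+m^2)^{-1/2}\,e^{C_\gamma(J,J)/2}.$$
Condition (E1) is clear.

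Given $\varepsilon>0$, for small $\theta$ we have, on real functions,
$$\operatorname{Re}Q_\gamma\geq(1-\varepsilon)Q_{\operatorname{Re}\gamma},\tag{6.1}$$
and the same holds with any larger mass. Thus $C_\gamma$ is holomorphic in $\gamma$. Moreover the negative axis lies in the resolvent set of $-\Delta_\gamma+m^2$ and is a ray of minimal growth. Seeley's construction [Se] expresses $\log\det_\zeta$ through finitely many terms of a resolvent parametrix and the trace of a remainder. These are holomorphic in $\gamma$ and controlled by a number of derivatives depending only on $d$. This gives (E3).

Condition (E2) is a standard consequence of gluing; see [Pi, Li] for $d=2$. We recall the argument. Let $\omega=(-\Delta_h+m^2)^{1/2}$ on $\partial X$. For a real background $b$ with product collar, the Dirichlet-to-Neumann map $\Lambda_b$ differs from $\omega$ by a smoothing operator. By [BFK], the determinant on $\bar b\cup b'$ is the product of the two Dirichlet determinants, the Fredholm determinant of $(2\omega)^{-1}(\Lambda_b+\Lambda_{b'})$, and a positive constant depending only on $h$ and $m$.

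The trace of the Gaussian field $\varphi$ on $\partial X$ has covariance $(\Lambda_b+\Lambda_{b'})^{-1}$. Given this trace, the fields on the two halves are independent [Di]. Consequently
$$Z_0(\bar b\cup b')=c_h\int\psi_b\,\psi_{b'}\,d\mu_h,\qquad c_h>0,\tag{6.2}$$
where $\mu_h$ is the Gaussian measure with covariance $(2\omega)^{-1}$ and
$$\psi_b(\varphi_0)={\det}_{D}(b)^{-1/2}\,e^{-\langle\varphi_0,(\Lambda_b-\omega)\varphi_0\rangle/2}\;\mathbb E\big[e^{\varphi(J)}\,\big|\,\varphi|_{\partial X}=\varphi_0\big].$$
This proves (E2).

For caps without sources, Thm. 1.2 gives quasi-free states. Their two-point functions continue the inverse of the Wick rotated Klein–Gordon operator, as in [GW, W].

### 6.2. The sine-Gordon model

Let $d=2$, $0<\beta^2<4\pi$ and $\lambda\in\mathbb R$. The function
$$w_\gamma(x)=\lim_{x'\to x}\Big(C_\gamma(x,x')+\frac1{4\pi}\log\gamma_x(x'-x,x'-x)\Big)$$
does not depend on the coordinates. For real backgrounds, the massive sine-Gordon model is
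$$Z(\gamma,J)=Z_0(\gamma,0)\,\mathbb E\exp\Big(\varphi(J)+2\lambda\int_Ye^{-\beta^2w_\gamma/2}:\!\cos\beta\varphi\!:\,d\mathrm{vol}_\gamma\Big),$$
where $\varphi$ is Gaussian with covariance $C_\gamma$. The factor $e^{-\beta^2w_\gamma/2}$ converts Wick ordering with respect to $C_\gamma$ into a local renormalization.

**Proof of Corollary 1.4.** Take $X$ to be a disc. Condition (E1) and $Z(\gamma,0)>0$ are clear. The interaction is a sum of local contributions from the two halves. Including these in the conditional expectations in (6.2) proves (E2).

For (E3) we use the Coulomb gas expansion
$$\frac{Z}{Z_0}=\sum_n\frac{\lambda^n}{n!}\sum_{\sigma\in\{\pm1\}^n}\int_{Y^n}e^{-\beta^2\sum_{i<j}\sigma_i\sigma_jC_\gamma(x_i,x_j)}\prod_je^{i\beta\sigma_j(C_\gamma J)(x_j)-\beta^2w_\gamma(x_j)/2}\,d\mathrm{vol}_\gamma(x_j).$$
At distinct points the integrands are holomorphic in the complex background. It suffices to bound the series of absolute values uniformly near each background $(\gamma_0,J_0)$.

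By elliptic regularity, $C_\gamma J$ and $w_\gamma$ are locally uniformly bounded. The series is thus dominated by the same series with $\operatorname{Re}C_\gamma$ in place of $C_\gamma$, with a constant $\lambda'>0$ in place of $\lambda$, and with the last product replaced by the volume of $\operatorname{Re}\gamma_0$.

Let $C_0$ be the massless Green function of $\operatorname{Re}\gamma_0$ on functions of mean zero, plus a large positive constant. For real symmetric forms $A>0$ and $A'$, one has $0\le\operatorname{Re}(A+iA')^{-1}\le A^{-1}$. Together with (6.1), this gives
$$0\le\operatorname{Re}C_\gamma\le(1+\varepsilon')C_0$$
for $\gamma$ near $\gamma_0$. We fix $\theta$ so small that $(1+\varepsilon')\beta^2<4\pi$.

We conclude by conditioning, as in [Fr]. A Gaussian field $\varphi'$ with covariance $(1+\varepsilon')C_0$ is the sum of a field with covariance $\operatorname{Re}C_\gamma$ and an independent one. Condition on finitely many modes of the former, and apply Jensen's inequality and Fatou's lemma. The dominating series is then at most
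$$\mathbb E\exp\Big(2\lambda'\int_Y:\!\cos\beta\varphi'\!:\,d\mathrm{vol}_{\operatorname{Re}\gamma_0}\Big).\tag{6.3}$$

By [JSW, Thm. 1.3], if a planar Gaussian field has covariance $-\log|x-x'|$ plus a bounded $C^2$ function, then its imaginary chaos with parameter $\beta'$, $\beta'^2<2$, has all exponential moments when tested against a $C_c^\infty$ function. In isothermal coordinates $2\pi C_0+\log|x-x'|$ is smooth, and here $\beta'^2=(1+\varepsilon')\beta^2/2\pi<2$. A partition of unity and Hölder's inequality show that (6.3) is finite. This proves (E3), so Thm. 1.2 applies. $\square$

## Appendix A. An auxiliary lemma

The following principle is classical; compare [Gl].

**Lemma A.1.** *Let $D_1,\dots,D_n\subset\mathbb C$ be connected open sets containing nonempty real open intervals $I_j$. Let $K$ be a kernel on the disjoint union of the $D_j$, antiholomorphic in the first variable and holomorphic in the second. If $K$ is positive semidefinite on the disjoint union of the $I_j$, then it is positive semidefinite.*

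**Proof.** Write $K(w,w')=\langle v(w),v(w')\rangle$ on the intervals. Since $K$ is smooth, so is $v$, and
$$\|v^{(p)}(w)\|^2=\bar\partial_1^{\,p}\partial_2^pK(w,w).$$
By Cauchy's inequalities, the Taylor series of $v$ at $w_j\in I_j$ converges on every disc centred at $w_j$ and contained in $D_j$. Taylor expansion of $K$ shows that these extensions have Gram kernel $K$. The argument can be repeated at new centres inside the discs. Finite chains of discs reach any finite set of points, where we use one copy of $D_j$ for each point. $\square$
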